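# Time-uniform central limit theorems and finite-$N$ error bounds for particle filters on non-compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Moulines and Olsson proved that the asymptotic variance of the bootstrap particle filter is tight in time, under a local Doeblin condition and for stationary ergodic observations. Their theorem lets the number $N$ of particles tend to infinity at a fixed time. Under weaker hypotheses, we show that the central limit theorem holds uniformly in time if and only if the average particle weight does not collapse. We prove $L^p$ bounds of order $N^{-1/2}$, valid for all $N$ and all times with tight constants, for several standard classes of models, including stochastic volatility. The same bounds hold for every admissible model if about $N^{1/4}$ particles are redrawn at each step. We also replace the constant $2/3$ in the original hypothesis by the sharp constant $1/2$.

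## 1. Setting and previous results

Write $\|\cdot\|$ for the supremum norm and $\nu f=\int f\,d\nu$. Let $Q$ be a Markov kernel on a countably generated space $\mathsf X$, and let $\chi$ be an initial distribution. The likelihood $g(x,y)>0$ is measurable and bounded in $x$. The observations $Y=(Y_n)_{n\in\mathbb Z}$ are stationary and ergodic, and need not come from the model. As in [8], suprema over $x$ are taken to be measurable. This is automatic, after completion, if $\mathsf X$ is standard Borel.

Put
$$G_n=\frac{g(\cdot,Y_n)}{\|g(\cdot,Y_n)\|},\qquad L_n(x,dx')=G_n(x)Q(x,dx'),\qquad L_{j,k}=L_j\cdots L_{k-1},$$
with $L_{k,k}$ the identity. Let $\Psi_n(\nu)(dx)=G_n(x)\nu(dx)/\nu G_n$ and $\Phi_n(\nu)=\Psi_n(\nu)Q$. The exact predictor is given by $\phi_0=\chi$ and $\phi_{n+1}=\Phi_n(\phi_n)$.

Let $\mathcal F_n$ be generated by the whole sequence $Y$ and the particles up to time $n$, with $\mathcal F_{-1}=\sigma(Y)$. Given $\mathcal F_{n-1}$, the particles $\xi_n^1,\dots,\xi_n^N$ are i.i.d. with law $\mu_n$, where
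$$\eta_n=\frac1N\sum_i\delta_{\xi_n^i},\qquad \hat\eta_n=\Psi_n(\eta_n),\qquad \mu_0=\chi,\qquad \mu_{n+1}=(1-\omega)\hat\eta_nQ+\omega\chi .$$
The **bootstrap filter** has $\omega=0$. The **refreshed filter** has $\omega=N^{-3/4}$; it is a defensive mixture in the spirit of [11]. We write $\mathbb P_Y,\mathbb E_Y$ for conditioning on $Y$.

A *test function* is a measurable $h$ with $|h|\le1$, which may depend on $Y$ as well as on $x$. Define
$$P_{j,k}=\frac{L_{j,k}}{\phi_jL_{j,k}1},\qquad D_{j,k}f=P_{j,k}(f-\phi_kf),\qquad \sigma_n^2(h)=\sum_{j=0}^n\phi_j\big[(D_{j,n}h)^2\big],$$
$$\mathcal E_n^N(h)=\sqrt N(\eta_n-\phi_n)h,\qquad \Delta_n^N(h)=d_{BL}\big(\mathrm{Law}(\mathcal E_n^N(h)\mid Y),\ \mathcal N(0,\sigma_n^2(h))\big).$$
Here $d_{BL}$ is the distance dual to $1$-Lipschitz functions bounded by $1$. For the bootstrap filter and fixed $n$, $\Delta_n^N(h)\to0$ as $N\to\infty$ [4].

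### Hypothesis (H)

**(H1)** $\ell:=\lim_n n^{-1}\mathbb E\log\|L_{0,n}1\|>-\infty$.

**(H2)** There are $r\ge1$ and a measurable set $\mathsf K$ of $r$-blocks with the following property, where $Z_t=(Y_t,\dots,Y_{t+r-1})$. For every $\varepsilon>0$ there are a measurable $\mathsf C\subset\mathsf X$ and $c\in(0,1)$ such that, whenever $Z_0\in\mathsf K$,
$$L_{0,r}1\le\varepsilon\ \text{ off }\mathsf C,\qquad c\,\varphi(x)\nu(A)\le L_{0,r}(x,A\cap\mathsf C)\le\varphi(x)\nu(A)\quad(x\in\mathsf C).$$
The measurable function $\varphi>0$ and the probability $\nu$ on $\mathsf C$ may depend on $Z_0$.

**(H3)** $\mathbb P(Z_0\in\mathsf K,\ Z_r\in\mathsf K)>0$.

### Previous results

Douc, Moulines and Olsson [8] prove that $(\sigma_n^2(h))_n$ is tight for $\chi$ in a certain class. Their assumptions (A1)–(A2) imply (H):

- Their (A1)(ii) gives (H2).
- They require $\mathbb P(Z_0\in\mathsf K)>2/3$, whereas $\mathbb P(Z_0\in\mathsf K)>1/2$ already gives (H3).
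- Their logarithmic moment conditions give $\mathbb E\log\inf_{\mathsf D}L_{0,r}1_{\mathsf D}>-\infty$ for a nonempty set $\mathsf D$. This expectation is a lower bound for $r\ell$.

Their $L^p$ theorem also takes $N\to\infty$ at fixed $n$. The other main results known to me are the following.

- Del Moral and Guionnet [5] obtain time-uniform finite-$N$ bounds under strong mixing, which is essentially a compactness assumption.
- Whiteley [17] bounds the asymptotic variance uniformly in time under multiplicative drift conditions.
- Van Handel [16] proves time-averaged consistency, without a rate, for well-specified models whose particle system is tight.
- Uniform convergence of modified algorithms, for special classes of models, is proved in [10, 13, 15].
- Caffarel, Del Moral and de Montella [2] prove time-uniform $L^p$ convergence on non-compact spaces. They assume a stable $Q$ and time-uniform local bounds on the potentials, which typically fail for unbounded observations. They also show divergence for unstable linear Gaussian dynamics.
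- Del Moral and Gerber [3] bound the maximal Kolmogorov error up to time $T$ by $Ce\log(1+1/e)$ with probability $1-q$, where $e^2=(1+\log(T/q))/N$. They allow nonstationary data, but impose a time-uniform condition on them. As they note, data generated by the model satisfy it only on finite horizons.

None of these gives the Monte Carlo rate or a central limit theorem uniformly over all times in the setting of [8].

## 2. New results

**Theorem 1 (variance; sharp threshold).** Assume (H), let $\chi$ be arbitrary, and let $h:\mathsf X\to\mathbb R$ be bounded and measurable. There is a finite stationary ergodic sequence $\varsigma_n^2(h)$, not depending on $\chi$, such that almost surely $\sigma_n^2(h)-\varsigma_n^2(h)\to0$ exponentially fast. In particular, $\sigma_n^2(h)$ converges in law.

On the other hand, there is a model with $\mathbb P(Z_0\in\mathsf K)=1/2$, satisfying all the other assumptions of [8], in which $\sigma_n^2(h)\ge cn$ for some bounded $h$ and $c>0$.

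**Theorem 2 (criterion for a time-uniform CLT).** Assume (H). For the bootstrap filter the following are equivalent, with $h$ ranging over test functions.

- **(a)** No weight collapse: $\lim_{\delta\downarrow0}\limsup_N\sup_n\mathbb P(\eta_nG_n<\delta)=0$.
- **(b)** Uniform consistency: $\lim_N\sup_{n,h}\mathbb E|(\eta_n-\phi_n)h|=0$.
- **(c)** Uniform Monte Carlo rate: the family $\{\mathcal E_n^N(h)\}_{n,N,h}$ is tight.
- **(d)** Uniform CLT: $\lim_N\sup_{n,h}\mathbb E\,\Delta_n^N(h)=0$.

If $\mathsf X=\mathbb R^d$ and $g$ is continuous in $x$, tightness of the laws of $\xi_n^1$ over $n$ and $N$ implies (a). Indeed, $\eta_nG_n\ge\eta_n(\mathsf D)\min_{\mathsf D}G_n$ for compact $\mathsf D$. So tightness of a single particle already forces the uniform CLT.

For the next theorem we introduce four classes of models. In all four, $\mathsf X=\mathbb R^d$, $g$ is continuous in $x$, and $\int e^{|x|}\chi(dx)<\infty$. The kernel $Q(x,\cdot)$ is the law of $T(x)+\Sigma(x)\zeta$, where $T,\Sigma$ are continuous, $\Sigma$ is bounded, and $|T(x)|\le a|x|+b$. In (M2)–(M4), $\Sigma=I$ and $\zeta$ is standard Gaussian.

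- **(M1)** $\zeta$ has all moments. There are $a_1\ge1$ with $aa_1<1$, and $\lambda(y)\ge1$ with $\mathbb E\log\lambda(Y_0)<\infty$, such that $g(x',y)\le\lambda(y)g(x,y)$ whenever $|x'|>a_1|x|+\lambda(y)$.
- **(M2)** $d=1$, $T(x)=\pm ax$ with $a<1$, each $g(\cdot,y)$ is quasi-concave, and $\mathbb E\log G_0(0)>-\infty$.
- **(M3)** $a<1/2$, with no further condition on $g$.
- **(M4)** $a=1$, $g(x,y)\propto e^{-|x-y|^2/(2\varrho)}$ for some $\varrho>0$, and $\mathbb E|Y_0|^2<\infty$.

**Theorem 3 (finite-$N$ bounds).** Assume (H) and let $p\ge1$. Consider any one of these cases:

1. the bootstrap filter, at times $n\le c\log N$, for any fixed $c$;
2. the bootstrap filter, at all times $n$, in one of the classes (M1)–(M4);
3. the refreshed filter, at all times $n$.

There is a tight sequence $(C_n)$ of $Y$-measurable random variables such that almost surely, for all $N\ge1$, all these $n$ and all test functions $h$,
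$$\mathbb E_Y\big[|(\eta_n-\phi_n)h|^p\big]^{1/p}\le C_nN^{-1/2},\qquad \Delta_n^N(h)\le C_nN^{-1/5}.$$

**Theorem 4 (sharpness).** Let $Q(x,\cdot)=\mathcal N(ax,1)$ with $a\in\mathbb R$, $g(x,y)\propto e^{-(x-y)^2/2}$, $\chi=\mathcal N(0,1)$ and $\mathbb EY_0^2<\infty$. This model satisfies the assumptions of [8] for every $a$ [8, §4.1]. For the bootstrap filter:

1. Conditions (a)–(d) hold if and only if $|a|\le1$.
2. Let $a=5$ and $n_N/\log N\to\infty$. There are i.i.d. observations of finite variance such that $\limsup_N\mathbb E|(\eta_{n_N}-\phi_{n_N})1_{[-1,1]}|>0$.

Thus (a) is not automatic, and the horizon in case 1 of Theorem 3 is optimal under the assumptions of [8].

**Examples.** On $\mathbb R^d$, suppose that $Q$ has a positive continuous density and that $\mathbb E\log\inf_{\mathsf D}G_0>-\infty$ for some ball $\mathsf D$. Suppose also that, with positive probability, both $G_0$ and $G_1$ vanish at infinity. Then (H) holds with $r=1$: choose $\mathsf K$ by Egorov's theorem and let $\mathsf C$ be a ball.

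Hence case 2 of Theorem 3 covers, through (M2) and a rescaling, every stable Gaussian AR(1) signal with either of these likelihoods:

- stochastic volatility, $g(x,y)\propto\exp(-x/2-y^2e^{-x}/2)$, if $\mathbb EY_0^2<\infty$ and $\mathbb E\log|Y_0|>-\infty$;
- Poisson counts of mean $e^x$, if $\mathbb E[Y_0\log^+Y_0]<\infty$ and $\mathbb P(Y_0Y_1>0)>0$.

Class (M4) includes Gaussian random walks. So ergodicity of $Q$ is not necessary for uniform convergence; compare the conjecture in the introduction of [2]. I do not claim that (a) holds for every ergodic signal.

**Updated filters.** Let $\hat\phi_n=\Psi_n(\phi_n)$ and $e=(\hat\eta_n-\hat\phi_n)h$. Then
$$e\cdot\phi_nG_n=(\eta_n-\phi_n)\big[G_n(h-\hat\phi_nh)\big]-e\cdot(\eta_n-\phi_n)G_n .$$
Since $|e|\le2$ and $1/\phi_nG_n=\|P_{n,n+1}1\|$ is tight by (5) below, the error bounds and CLTs carry over to $\hat\eta_n$.

## 3. Stability of the exact filter

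Let $\Lambda_{j,k}\le1$ be the norm of $L_{j,k}\otimes L_{j,k}$ on bounded antisymmetric functions on $\mathsf X^2$. It is submultiplicative. By Kingman's theorem, almost surely $n^{-1}\log\|L_{0,n}1\|\to\ell$ and $n^{-1}\log\Lambda_{0,n}\to\ell_2$, for a constant $\ell_2\in[-\infty,0]$.

The gap between these exponents governs filter stability, as in [1]. We establish it with the two-chain argument of [12, 6, 7]. Call $t$ *good* if $Z_t,Z_{t+r}\in\mathsf K$.

**Lemma 5.** $\ell_2<2\ell$.

*Proof.* By (H3) and the ergodic theorem there is $\gamma>0$ such that, for large $n$, the interval $[0,n-2r]$ contains $q=\lceil\gamma n\rceil$ good times $t_1<\dots<t_q$ with gaps at least $2r$. Choose $\varepsilon$ with $(16\sqrt\varepsilon)^\gamma<e^{2\ell}$, and take $\mathsf C,c$ from (H2).

For good $t$, take $\varphi,\nu$ associated with $Z_t$ and put
$$S_t((x,x'),\cdot)=c^2\,1_{\mathsf C^2}(x,x')\varphi(x)\varphi(x')\,\nu\otimes\nu .$$
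This kernel annihilates antisymmetric functions. Moreover
$$0\le L_{t,t+r}^{\otimes2}-S_t\le(1-c^21_{\mathsf C^4})L_{t,t+r}^{\otimes2},$$
where the indicator refers to the two starting points and the two end points.

Let $F$ be antisymmetric with $\|F\|\le1$. Subtracting $S_{t_i}$ from each factor $L^{\otimes2}_{t_i,t_i+r}$ does not change $L_{0,n}^{\otimes2}F$. Therefore
$$|L_{0,n}^{\otimes2}F(x,x')|\le\mathbf E_{x,x'}\Big[(1-c^2)^M\prod_{k<n}G_k(X_k)G_k(X_k')\Big].$$
Here $X,X'$ are independent $Q$-chains, and $M$ counts the $i$ for which $X_{t_i},X'_{t_i},X_{t_i+r},X'_{t_i+r}$ all lie in $\mathsf C$.

If $M<q/2$, more than $q/2$ of these $4q$ points lie outside $\mathsf C$. For each chain, the $r$-blocks starting at these times are disjoint. So by the Markov property and (H2), each prescribed set of outside points contributes at most $\varepsilon^{q/2}$. There are at most $2^{4q}$ such sets, whence
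$$\Lambda_{0,n}\le(1-c^2)^{q/2}\|L_{0,n}1\|^2+(16\sqrt\varepsilon)^q.$$
Both terms have exponential rate less than $2\ell$. ∎

In the rest of this section, estimates containing $o(m)$ hold almost surely, uniformly over $-m\le j\le k\le m$.

**Lemma 6.** Let $w_{j,k}\le0$ be a stationary subadditive array of functions of $Y$, with Kingman limit $\lambda$. Then $w_{j,k}\le\lambda'(k-j)+o(m)$ for every real $\lambda'>\lambda$. If $\lambda$ is finite, then $w_{j,k}=\lambda(k-j)+o(m)$.

*Proof.* Choose $b,M$ such that $v_i=\max(w_{i,i+b},-M)$ has mean at most $b\lambda'$. Using subadditivity along each residue class modulo $b$, and $w\le0$, we get $b\,w_{j,k}\le\sum_{i=j}^{k-b}v_i$. Birkhoff's theorem, in both time directions, gives the first claim. If $\lambda$ is finite, let $\lambda'\downarrow\lambda$ to get the upper bound in the second.

For the lower bound fix $\varepsilon>0$. For large $M$, the event
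$$\{w_{s,k}\ge(\lambda-\varepsilon)(k-s)-M\text{ for all }k\ge s\}$$
has positive probability. So for large $m$ it occurs for some $s\in[-2m,-m]$. Then $w_{j,k}\ge w_{s,k}-w_{s,j}\ge\lambda(k-j)-3\varepsilon m-o(m)$. ∎

The next statement is a random Perron–Frobenius theorem. Related results under other hypotheses appear in [14, 18].

**Proposition 7.** There are $\rho>0$, probabilities $\pi_k$ and bounded functions $H_k\ge0$, given by fixed functions of $(Y_{k+i})_{i\in\mathbb Z}$, with the following properties. Put $\bar P_{j,k}=L_{j,k}/\pi_jL_{j,k}1$ and $\bar D_{j,k}f=\bar P_{j,k}(f-\pi_kf)$. Then $\pi_j\bar P_{j,k}=\pi_k$, $\bar P_{j,k}H_k=H_j$ and $\pi_jH_j=1$. Moreover, uniformly in $\|f\|\le1$,
$$\|\bar P_{j,k}1\|+\|H_j\|\le e^{o(m)},\qquad \|\bar D_{j,k}f\|+\|\bar P_{j,k}1-H_j\|\le e^{-\rho(k-j)+o(m)}.\tag{1}$$

*Proof.* In this proof only, replace $L_n$ by $e^{-\ell}L_n$. By Lemmas 5 and 6, $\|L_{j,k}1\|=e^{o(m)}$ and $\Lambda_{j,k}\le e^{-\rho(k-j)+o(m)}$ for some $\rho>0$.

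Choose $x_{j,k}$ with $L_{j,k}1(x_{j,k})\ge\frac12\|L_{j,k}1\|$, and let $\pi_{j,k}$ be the normalization of $L_{j,k}(x_{j,k},\cdot)$. Testing with $f\otimes1-1\otimes f$ gives
$$\|L_{j,k}(f-\pi_{j,k}f)\|\le4\Lambda_{j,k}/\|L_{j,k}1\|\le e^{-\rho(k-j)+o(m)}.$$
Apply $L_{j-1}$ and evaluate at $x_{j-1,k}$. This gives
$$|\pi_{j-1,k}f-\pi_{j,k}f|\le e^{-\rho(k-j)+o(|j|\vee|k|)}.$$
Summing, $\pi_{j,k}$ converges in total variation as $j\to-\infty$ to a probability $\pi_k$, and
$$\|L_{j,k}(f-\pi_kf)\|\le e^{-\rho(k-j)+o(m)}\|f\|.\tag{2}$$
In particular, $\pi_kf=\lim_{j\to-\infty}\|L_{j,k}f\|/\|L_{j,k}1\|$ for $f\ge0$. This formula shows that $\pi_k$ is measurable and stationary. Applied to $L_kf$ and $L_k1$, it gives $\Phi_k(\pi_k)=\pi_{k+1}$.

Now apply (2) on $[-2m,j]$ to $f=L_{j,k}1$:
$$e^{o(m)}=\|L_{-2m,k}1\|\le e^{o(m)}\pi_jL_{j,k}1+e^{-\rho m+o(m)}.$$
Hence $\pi_jL_{j,k}1=e^{o(m)}$, which yields the bounds on $\bar P_{j,k}1$ and $\bar D_{j,k}$.

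Finally, $\bar P_{j,k+1}1-\bar P_{j,k}1=\bar D_{j,k}(\bar P_{k,k+1}1)$. So $\bar P_{j,k}1$ converges uniformly, at the stated rate, to a function $H_j$. The identities for $H_j$ follow by passing to the limit. ∎

**Lemma 8.** Let $t\ge0$ be the first good time and $t^*=t+2r$. Almost surely, for every $\varepsilon>0$ there is $J_\varepsilon(Y)<\infty$ with
$$L_{0,t^*}1\le J_\varepsilon H_0+\varepsilon .$$
In particular, $H_0>0$ everywhere.

*Proof.* It suffices to treat small $\varepsilon$. Note that $L_{j,k}H_k\le H_j$, since $\pi_jL_{j,k}1\le1$. Take $\mathsf C$ from (H2) for $\varepsilon/2$, and let $L'(x,A)=1_{\mathsf C}(x)L_{t,t+r}(x,A\cap\mathsf C)$.

Since $t$ is good, $L_{t,t+2r}-L'L_{t+r,t+2r}$ is a positive kernel of norm at most $\varepsilon$. Therefore
$$0<\pi_tL_{t,t+2r}H_{t+2r}\le\pi_tL'H_{t+r}+\varepsilon\|H_{t+2r}\|.$$
For small $\varepsilon$, the upper Doeblin bound then forces $\nu H_{t+r}>0$. The two Doeblin bounds give $H_t\ge L'H_{t+r}\ge c\,(\nu H_{t+r})\,L'1$. Thus $L_{t,t+2r}1\le L'1+\varepsilon\le J_\varepsilon H_t+\varepsilon$. Now apply $L_{0,t}$. The last claim follows because $L_{0,t^*}1>0$. ∎

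We now pass to the predictor started from $\chi$. The positive numbers $c_k=\chi\bar P_{0,k}1$ converge to $\chi H_0\in(0,\infty)$, with error at most $e^{-\rho k+o(k)}$. We have $\phi_k=\chi\bar P_{0,k}/c_k$ and $P_{j,k}=(c_j/c_k)\bar P_{j,k}$. By (1), for $0\le j\le k$,
$$|\phi_kf-\pi_kf|+\|D_{j,k}f-(c_j/c_k)\bar D_{j,k}f\|\le e^{-\rho k+o(k)}\|f\|.\tag{3}$$
Put $U_k=c_kH_k/\chi H_0>0$, so that
$$P_{j,k}U_k=U_j,\qquad\phi_kU_k=1.\tag{4}$$
Let $\beta=e^{-\rho/2}$ and
$$R_k=\|H_k\|+\|\bar P_{k,k+1}1\|+\sup_{j\le k,\ \|f\|\le1}\beta^{j-k}\|\bar D_{j,k}f\|.$$
This sequence is stationary, $R_k\ge1$, and $\log R_k=o(|k|)$ by (1). By (3) there is a finite $\Theta(Y)\ge1$ such that, with $\Gamma_k=\Theta R_k$ and $0\le j\le k$,
$$U_k\ge H_k/\Theta,\qquad\|U_k\|\le\Gamma_k,\qquad\|P_{k,k+1}1\|\le\Gamma_k,\qquad\|D_{j,k}f\|\le\Gamma_k\beta^{k-j}\|f\|.\tag{5}$$
The sequence $(\Gamma_k)$ is tight.

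### Proof of Theorem 1

Put $\varsigma_n^2(h)=\sum_{j\le n}\pi_j[(\bar D_{j,n}h)^2]$, which is at most $R_n^2\|h\|^2/(1-\beta^2)$. The terms with $j<n/2$ contribute at most $e^{-\rho n/2+o(n)}$ to either variance. For $n/2\le j\le n$, corresponding terms differ by at most $e^{-\rho n/2+o(n)}$, by (3) and the convergence of $c_k$. This proves the first part.

For the second part, let $\mathsf X=\{0,1,\dots\}\times\{\pm1\}$ and $Y_n=(Y_0+n)\bmod2$, with $Y_0$ uniform on $\{0,1\}$. Let $g((i,s),y)=2^{-i}$ if $y=0$ and $i$ is odd, and $g=1$ otherwise. A third, never observed, symbol makes $g/3$ a probability density. Set
$$\chi(i,s)=2^{-i-2},\qquad Q((i,s),\cdot)=(1-2^{-i-1})\delta_{(i+1,s)}+2^{-i-1}\chi .$$

Take $r=1$, $\mathsf K=\{0\}$ and $\mathsf C=\{(i,s):i\text{ even or }i\le i_0\}$. Only finitely many of the Dirac transitions lead from $\mathsf C$ to $\mathsf C$. So for $(i,s)\in\mathsf C$, the measure $Q((i,s),\cdot\cap\mathsf C)$ is comparable to $2^{-i}\chi(\cdot\cap\mathsf C)$, with constants depending only on $i_0$. Off $\mathsf C$ we have $g(\cdot,0)\le2^{-i_0}$. The remaining assumptions of [8] hold with $\mathsf D=\{0\}\times\{\pm1\}$.

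Let $h(i,s)=s$, so that $\phi_nh=0$ by symmetry. Put $i_j=j+Y_0$ and $c_*=\prod_{i\ge0}(1-2^{-i-1})>0$. Since $G_j(i_j,\pm1)=1$, we have $\phi_j(\{i_j\}\times\{\pm1\})\ge c_*/4$. Paths that restart from $\chi$ contribute zero to $L_{j,n}h$, so $|D_{j,n}h(i_j,\pm1)|\ge c_*$. Hence $\sigma_n^2(h)\ge(n+1)c_*^3/4$. ∎

## 4. The particle system on a window

Restarting the analysis a logarithmic time before $n$ is a classical device [5], but it usually loses a power of $N$. We avoid the loss by showing that the worst constants in the window affect only a remainder term. We also allow the particle system to enter the window with polynomially small useful mass.

**Proposition 9.** Let $\alpha\in(0,1)$, $p\ge1$ and $\kappa=(1-\alpha)/100$. There are $c_0,N_0,C$, depending only on $\alpha,\beta,p$, such that the following holds for both filters. Let $N\ge N_0$ and $0\le s\le n\le s+N$. Suppose that $\max_{s\le k\le n}\Gamma_k\le N^\kappa$ and that either

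- **(A)** $s=0$; or
- **(B)** $\mu_sU_s\ge N^{-\alpha}$ and $n-s\ge c_0\log N$.

Then, for every test function $h$,
$$\mathbb E\big[|\mathcal E_n^N(h)|^p\mid\mathcal F_{s-1}\big]^{1/p}\le C\Gamma_n,\qquad d_{BL}\big(\mathrm{Law}(\mathcal E_n^N(h)\mid\mathcal F_{s-1}),\mathcal N(0,\sigma_n^2(h))\big)\le N^{-1/5}.$$

*Proof.* We work conditionally on $\mathcal F_{s-1}$, write $\|\cdot\|_p$ for the conditional $L^p$ norm, and take $N$ large. Put
$$\theta=\beta^{1/3},\qquad R=N^\kappa,\qquad\delta=N^{-1/2+\kappa},\qquad\tau=\frac{\delta R^2}{1-\theta}\le\frac12 .$$
Let $A=0$ in case (A), and $A=R^2N^\alpha/\theta$ in case (B).

**Step 1: recovery and concentration.** Let $d_j=\eta_j-\mu_j$ and $e_s=d_s$. For $j>s$ let $e_j=\eta_j-\Phi_{j-1}(\eta_{j-1})$. Thus $|(e_j-d_j)F|\le2\omega\|F\|$.

Define $\gamma_s=1$ and $\gamma_{k+1}=\gamma_k\,\eta_kP_{k,k+1}1$. Then $\gamma_{k+1}\Phi_k(\eta_k)=\gamma_k\eta_kP_{k,k+1}$, so by induction
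$$\gamma_k\eta_k=\mu_sP_{s,k}+\sum_{j=s}^k\gamma_je_jP_{j,k}.\tag{6}$$

Fix $f$ with $\|f\|\le1$. Let $\mathcal G$ be the event that, for all $s\le j\le k\le n$:

- (i) $|e_jF|\le\delta\|F\|$ for $F=D_{j,k}f$ and for $F=D_{j,k}U_k$;
- (ii) if $\mu_jU_j\ge N^{-(1+\alpha)/2}$, then $\eta_jU_j\ge\sqrt\theta\,\mu_jU_j$.

Since $2\omega\le\delta/2$, Hoeffding's inequality shows that each condition in (i) fails with probability at most $2e^{-N\delta^2/8}$. Since $0\le U_j\le R$, the multiplicative Chernoff bound shows that each condition in (ii) fails with probability at most $\exp(-(1-\sqrt\theta)^2N^{(1-\alpha)/2}/(2R))$. There are $O(N^2)$ conditions, so $\mathcal G$ fails with probability at most $e^{-N^\kappa}$.

Work on $\mathcal G$. Put $u_k=\gamma_k\eta_kU_k$ and $b_k=\gamma_k/u_k=1/\eta_kU_k$. We show by induction that
$$\mu_kU_k\ge N^{-(1+\alpha)/2}\qquad(s\le k\le n).\tag{7}$$
This holds at $k=s$. Suppose it holds up to $k$. By (ii), (4) and $1-\omega\ge\sqrt\theta$,
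$$u_s\ge\theta N^{-\alpha},\qquad u_j\ge\sqrt\theta\,\gamma_j\mu_jU_j\ge\theta u_{j-1}\quad(s<j\le k).$$
For $s\le i\le k$ and $F\in\{f,U_i\}$, apply (6) at time $i$ to $F-\phi_iF$ and divide by $u_i$. The initial term vanishes in case (A), because $\mu_0=\phi_0$. By (5) and (i),
$$b_i|(\eta_i-\phi_i)F|\le\frac{\|F\|}{R}\Big[A\theta^{i-s}+\delta R^2\sum_{j=s}^ib_j\theta^{2(i-j)}\Big].\tag{8}$$

Let $w_j=1+A\theta^{j-s}$ and $M=\max_{s\le j\le k}b_j/w_j$. Since $w_j\theta^{i-j}\le w_i$, the bracket in (8) is at most $A\theta^{i-s}+\tau Mw_i$. For $F=U_i$ the left side equals $|1-b_i|$, and $\|F\|\le R$. Hence $M\le1+\tau M$, so $M\le2$. If $k<n$, it follows that
$$\mu_{k+1}U_{k+1}\ge\sqrt\theta\,\frac{\eta_kU_k}{\eta_kP_{k,k+1}1}\ge\frac{\sqrt\theta}{2(1+A)R}\ge N^{-(1+\alpha)/2},$$
because $3\kappa<(1-\alpha)/2$. This proves (7).

Now use (8) with $F=f$, together with $M\le2$ and $b_k\ge1/R$. On $\mathcal G$ we obtain
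$$|(\eta_k-\phi_k)f|\le2A\theta^{k-s}+2\tau .$$
Put $t=0$ in case (A). In case (B) put $t=\lfloor(s+n)/2\rfloor$, and choose $c_0$ so large that $A\theta^{t-s}\le\tau$ and $\beta^{n-t}\le1/N$. Since $f$ was arbitrary,
$$\|(\eta_k-\phi_k)f\|_{2p}\le5\tau\|f\|\qquad(t\le k\le n)\tag{9}$$
for every bounded $f$ that is fixed given $Y$.

**Step 2: linearization.** Let $F_j=D_{j,n}h$. Then $\phi_jF_j=0$, $P_{j,j+1}F_{j+1}=F_j$ and $\|F_j\|\le\Gamma_n\beta^{n-j}$. Telescoping gives
$$(\eta_n-\phi_n)h=\sum_{j=t}^nd_jF_j+\mu_tF_t+\sum_{j=t}^{n-1}(\mu_{j+1}F_{j+1}-\eta_jF_j).$$
The term $\mu_tF_t$ is zero in case (A), and at most $R/N$ in modulus in case (B).

For the last sum put $x=\Phi_j(\eta_j)F_{j+1}$, $y=\eta_jF_j$ and $z=(\eta_j-\phi_j)P_{j,j+1}1$. Then $x(1+z)=y$, so $x-y=-yz+xz^2$. By (9), the Cauchy–Schwarz inequality and $|x|\le\|F_{j+1}\|$,
$$\|x-y\|_p\le C\tau^2R^3\beta^{n-j}.$$
Also $|\mu_{j+1}F_{j+1}-x|\le2\omega\|F_{j+1}\|$. So, with $S=\sqrt N\sum_{j=t}^nd_jF_j$,
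$$\|\mathcal E_n^N(h)-S\|_p\le C\sqrt N\,(R/N+\omega R+\tau^2R^3)\le CN^{-1/4+\kappa}.\tag{10}$$

**Step 3: the linear term.** The variable $S$ is the sum of the martingale differences $N^{-1/2}(F_j(\xi_j^i)-\mu_jF_j)$, which are bounded by $2\Gamma_n\beta^{n-j}N^{-1/2}$. Azuma's inequality gives $\|S\|_p\le C\Gamma_n$. With (10), this proves the moment bound.

For the normal approximation we use the mean central limit theorem [9]. If $X_i$ are i.i.d. and centred, with variance $v>0$, then the Wasserstein distance $W_1$ between $N^{-1/2}\sum_{i\le N}X_i$ and $\mathcal N(0,v)$ is at most $\mathbb E|X_1|^3/(v\sqrt N)$.

Thus, given $\mathcal F_{j-1}$, the law of $\sqrt Nd_jF_j$ is within $2\|F_j\|/\sqrt N$ of $\mathcal N(0,v_j)$, where $v_j=\mu_j(F_j^2)-(\mu_jF_j)^2$. Since $\mu_jf=\mathbb E[\eta_jf\mid\mathcal F_{j-1}]$, (9) gives
$$\|v_j-\phi_j(F_j^2)\|_1\le10\tau\|F_j\|^2 .$$
Also $W_1(\mathcal N(0,v),\mathcal N(0,v'))\le|v-v'|^{1/2}$.

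Replace the terms $\sqrt Nd_jF_j$, in the order $j=n,n-1,\dots,t$, by independent $\mathcal N(0,\phi_j(F_j^2))$ variables. Conditioning on $\mathcal F_{j-1}$ at each replacement gives
$$W_1\Big(\mathrm{Law}(S),\ \mathcal N\Big(0,\sum_{j=t}^n\phi_j(F_j^2)\Big)\Big)\le CR\,(N^{-1/2}+\sqrt\tau)\le CN^{-1/4+5\kappa/2}.$$
The terms of $\sigma_n^2(h)$ with $j<t$ sum to at most $CR^2/N^2$. Since $\kappa<1/100$, these errors and (10) total at most $N^{-1/5}$ for large $N$. ∎

## 5. Proof of Theorem 2

Say that a statement about $(Y,n,N)$ holds *for tightly large $N$* if it holds almost surely for all $N\ge N_n(Y)$, where $(N_n)$ is a tight sequence. Its failure probability then tends to zero as $N\to\infty$, uniformly in $n$.

Since $(R_k)$ is stationary and $\log R_k=o(|k|)$, for any fixed $c,\kappa>0$,
$$\max_{n-c\log N\le k\le n}\Gamma_k\le N^\kappa\quad\text{for tightly large }N.\tag{11}$$
So case (A) of Proposition 9 covers all $n\le c\log N$, for tightly large $N$.

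**(a) ⇒ (d).** Fix $\varepsilon_0>0$, and choose $k$ with $\mathbb P(t^*>k)\le\varepsilon_0$. Let $\Pi_s=\prod_{j=s}^{s+k-1}\eta_jG_j$. By (a) there is $\delta>0$ such that $\mathbb P(\Pi_s<\delta)\le\varepsilon_0$ for all $s$ and all large $N$.

Successive conditioning gives $\mathbb E[\Pi_s\mid\mathcal F_{s-1}]=\mu_sL_{s,s+k}1$. By the conditional Markov inequality,
$$\mathbb P(\mu_sL_{s,s+k}1<\varepsilon_0\delta)\le2\varepsilon_0 .$$
Apply Lemma 8 to the observations shifted by $s$, with $\varepsilon=\varepsilon_0\delta/2$. With probability at least $1-3\varepsilon_0$, we get $\mu_sH_s\ge\varepsilon/J_\varepsilon^{(s)}$, where the law of the shifted constant $J_\varepsilon^{(s)}$ does not depend on $s$. Since $U_s\ge H_s/\Theta$ and $\varepsilon_0$ is arbitrary,
$$\lim_N\sup_s\mathbb P(\mu_sU_s<N^{-1/2})=0.$$

Take $\alpha=1/2$ in Proposition 9. If $s=n-\lceil c_0\log N\rceil\ge0$, case (B) and (11) give, for tightly large $N$,
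$$\Delta_n^N(h)\le N^{-1/5}+2\,\mathbb P_Y(\mu_sU_s<N^{-1/2}).$$
Case (A) covers smaller $n$. Taking expectations, and using $\Delta_n^N\le2$, proves (d).

**(d) ⇒ (c).** By (5), $\sigma_n(h)\le C\Gamma_n$. With $\zeta$ an independent standard normal variable,
$$\mathbb P(|\mathcal E_n^N(h)|>u+1)\le\mathbb E\Delta_n^N(h)+\mathbb P(C\Gamma_n|\zeta|>u).$$
This handles large $N$. For bounded $N$ use $|\mathcal E_n^N(h)|\le2\sqrt N$.

**(c) ⇒ (b).** This holds because $|(\eta_n-\phi_n)h|\le2$.

**(b) ⇒ (a).** Take $h=G_n$ and use $\phi_nG_n\ge1/\Gamma_n$. ∎

## 6. Proof of Theorem 3

It suffices to prove the bounds for tightly large $N$. Indeed, for $N<N_n$ we have $|\mathcal E_n^N(h)|\le2\sqrt{N_n}$ and $\Delta_n^N(h)\le2(N_n/N)^{1/5}$. Case 1 therefore follows from (11) and case (A) of Proposition 9.

For $c'>c$, let $I$ be the set of integers in $[n-c'\log N,\ n-c\log N]$. Cases 2 and 3 follow from this recurrence property.

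**(Rec)** There is $\alpha\in(0,1)$ such that, for all $c>0$ and $p\ge1$, some $c'>c$ satisfies the following. For tightly large $N$, if $n\ge c'\log N$, then
$$\mathbb P_Y(\mu_sU_s<N^{-\alpha}\text{ for all }s\in I)\le N^{-p}.$$

To see this, take $c=c_0$. The event that $s$ is the first index in $I$ with $\mu_sU_s\ge N^{-\alpha}$ belongs to $\mathcal F_{s-1}$. Apply case (B) on each such event and sum. This gives
$$\mathbb E_Y|\mathcal E_n^N(h)|^p\le(C\Gamma_n)^p+(2\sqrt N)^pN^{-p},\qquad\Delta_n^N(h)\le N^{-1/5}+2N^{-p}.$$
Times $n<c'\log N$ are covered by case 1.

We will use the following consequence of Birkhoff's theorem and stationarity. If a $Y$-event has probability $\gamma>0$, then for tightly large $N$ its shift by $s$ occurs for at least $\frac\gamma2(c'-c)\log N$ indices $s\in I$.

**The refreshed filter.** Here $\mu_sU_s\ge N^{-3/4}\chi H_s/\Theta$. For some $\delta>0$ the event $\{\chi H_0\ge\delta\}$ has positive probability. So (Rec) holds with $\alpha=4/5$, which proves case 3.

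**The bootstrap filter.** In classes (M1)–(M4), $Q$ is Feller and $G_k$ is continuous. Hence $H_k$ is continuous, being a uniform limit of continuous functions. It is positive by Lemma 8.

**Lemma 10.** Suppose there are $\mathcal F_k$-measurable $W_k\ge0$ such that, for large $N$, $\mathbb E_YW_0\le CN$ and
$$\mathbb E[W_k\mid\mathcal F_{k-1}]\le\mathsf A(Y_k)W_{k-1}+\mathsf B(Y_k)\qquad(k\ge1).$$
Here $\mathsf A,\mathsf B\ge0$ do not depend on $N$, $\mathbb E\log\mathsf A(Y_0)<0$ and $\mathbb E\log^+\mathsf B(Y_0)<\infty$. Suppose also that, for some $\alpha_0\in(0,1)$ and every $v$, there is a compact $\mathsf D$ such that for large $N$,
$$W_k\le v\ \Longrightarrow\ \mu_{k+1}(\mathsf D)\ge N^{-\alpha_0}.\tag{12}$$
Then (Rec) holds.

*Proof.* Let $\mathsf A_{j,k}=\prod_{j<i\le k}\mathsf A(Y_i)$ and $\bar W_k=\sum_{j\le k}\mathsf A_{j,k}\mathsf B(Y_j)$. The ergodic theorem shows that $\bar W_k<\infty$ and that $\mathsf A_{j,k}\to0$ as $j\to-\infty$. For $0\le j\le k$,
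$$\mathbb E[W_k\mid\mathcal F_j]\le\mathsf A_{j,k}W_j+\bar W_k .$$
Choose $v,q$ large, then $\mathsf D$, then $\delta>0$, so that the event
$$\Big\{\bar W_k\le v/4,\quad\sup_{j\le k-q}\mathsf A_{j,k}\le1/4,\quad\min_{\mathsf D}H_{k+1}\ge\delta\Big\}$$
has probability $\gamma>0$. For tightly large $N$ it occurs at times $q\le k_1<\dots<k_J$, with gaps at least $q$, with $k_i+1\in I$, and with $J\ge\gamma(c'-c)\log N/(3q)$.

On $\{W_{k_i}>v\}$ we have $\mathbb E[W_{k_{i+1}}\mid\mathcal F_{k_i}]\le W_{k_i}/2$. Hence
$$\mathbb P_Y(W_{k_i}>v\text{ for all }i)\le2^{1-J}\,\mathbb E_YW_{k_1}/v\le CN2^{-J},$$
which is at most $N^{-p}$ if $c'$ is large. If instead $W_{k_i}\le v$ for some $i$, then $\mu_{k_i+1}U_{k_i+1}\ge\delta N^{-\alpha_0}/\Theta$. So (Rec) holds with any $\alpha\in(\alpha_0,1)$. ∎

It remains to construct $W_k$. In (M1), (M2) and (M4) we will have $\hat\eta_kV\le W_k\le\sum_iV(\xi_k^i)$, with $V(x)=|x|^u$ or $V(x)=e^{|x|}$, and $QV\le C(1+V)$. The bound on $\mathbb E_YW_0$ is then immediate, and (12) follows from Markov's inequality. So in these classes only the drift inequality needs proof.

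We use a variant of the monotonicity arguments for selection in [16, 2]. Suppose that, on a set carrying a probability $\nu$, we have $G_k(x')\le\lambda G_k(x)$ whenever $V(x')>\tilde V(x)$, where $\tilde V\ge0$. Then
$$V(x')G_k(x')\le\tilde V(x)G_k(x')+\lambda V(x')G_k(x).$$
Integrating against $\nu\otimes\nu$ gives
$$\Psi_k(\nu)V\le\nu\tilde V+\lambda\,\nu V.\tag{13}$$

**(M1).** Let $V=|x|^u$, $W_k=\hat\eta_kV$ and $\lambda=\lambda(Y_k)$. Choose $a'>a$ and $a_1'>a_1$ with $a'a_1'<1$. Then $QV\le a'^uV+C$, and
$$\tilde V:=(a_1|x|+\lambda)^u\le a_1'^uV+C\lambda^u .$$
By (13), the drift inequality holds with $\mathsf A=2\lambda(a'a_1')^u$ and $\mathsf B=C\lambda^u$. For large $u$, $\mathbb E\log\mathsf A<0$.

**(M2).** Let $V=|x|^u$, $I_+=[0,\infty)$ and $I_-=(-\infty,0)$. Define
$$W(\nu)=\nu(V\mid I_+)+\nu(V\mid I_-),$$
where a null half-line contributes zero. Put $W_k=W(\hat\eta_k)$ and $\lambda=1/G_k(0)$.

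If $x,x'$ lie in the same half-line and $|x|<|x'|$, quasi-concavity gives $G_k(x)\ge\min(G_k(0),G_k(x'))\ge G_k(x')/\lambda$. Conditioning commutes with $\Psi_k$, so (13) with $\tilde V=V$ gives $W_k\le2\lambda W(\eta_k)$. Conditioning on which particles fall in each half-line shows that $\mathbb E[W(\eta_k)\mid\mathcal F_{k-1}]\le W(\mu_k)$.

Now $\mu_k$ is a mixture of the measures $\nu Q$ with $\nu=\hat\eta_{k-1}(\cdot\mid I_\pm)$. A conditional mean under a mixture is at most the largest conditional mean of its components. Fix such a $\nu$, a half-line $I'\in\{I_+,I_-\}$, and $a'\in(a,1)$. One of two cases occurs.

- $T(x)$ lies in the closure of $I'$ for $\nu$-almost every $x$. Then $\nu Q(I')\ge1/2$, so $\nu Q(V\mid I')\le2a'^u\nu V+C$.
- $-T(x)$ lies in the closure of $I'$ for $\nu$-almost every $x$. Given $T(x)+\zeta\in I'$, its modulus has density proportional to $e^{-(z+a|x|)^2/2}$ on $z>0$. This law is stochastically smaller than that of $|\zeta|$, so $\nu Q(V\mid I')\le C$.

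Hence $W(\mu_k)\le4a'^uW_{k-1}+C$. The drift inequality holds with $\mathsf A=8\lambda a'^u$ and $\mathsf B=C\lambda$. Take $u$ large.

**(M3).** Let $z_N=\sqrt{2\log N}$, and let $\zeta_k^*$ be the largest modulus of the $N$ noise variables used at time $k$. Gaussian concentration and a union bound give $\mathbb P(\zeta_k^*>z_N+\sqrt d+u)\le e^{-u^2/2}$ for $u\ge0$. Therefore
$$\mathbb E(\zeta_k^*-z_N)^+\le C.\tag{14}$$
Put $W_k=\big(\max_i|\xi_k^i|-z_N/(1-a)\big)^+$. Whatever the selection does,
$$W_k\le aW_{k-1}+b+(\zeta_k^*-z_N)^+ .$$
This gives the drift inequality, and $\mathbb E_YW_0\le CN$. If $W_k\le v$, then $\mu_{k+1}$ gives the unit ball mass at least $N^{-a^2/(1-a)^2-o(1)}$. Since $a<1/2$, (12) holds.

**(M4).** Let $V=e^{|x|}$ and $W_k=\hat\eta_kV$. Put $y=Y_k$, $V_y=e^{|x-y|}$ and $w=\mu_kV_y$. Then $W_k\le e^{|y|}\hat\eta_kV_y$ and $w\le Ce^{|y|}W_{k-1}$. We claim that for every $\varepsilon\in(0,1)$ and large $N$,
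$$\mathbb E[\hat\eta_kV_y\mid\mathcal F_{k-1}]\le(e^{2\varrho}+1)\varepsilon w+C_\varepsilon.\tag{15}$$
This gives the drift inequality with $\mathsf A=C\varepsilon e^{2|y|}$ and $\mathsf B=C_\varepsilon e^{|y|}$, and we take $\varepsilon$ small.

To prove (15), write a sample from $\mu_k$ as $X+\zeta$, with $\zeta$ the independent Gaussian noise. By Jensen's and Markov's inequalities, $|X-y|\le\log(2w)$ with probability at least $1/2$. Let $\mathcal O$ be the ball of centre $y$ and radius $u=\max(1,\log(\varepsilon w))$. On that event, $\mathcal O$ contains a unit ball centred within $1+\log(2/\varepsilon)$ of $X$. So $\mu_k(\mathcal O)\ge2c_\varepsilon$, for a constant $c_\varepsilon>0$ depending only on $\varepsilon$ and $d$.

If $\eta_k(\mathcal O)\ge c_\varepsilon$, then
$$\hat\eta_kV_y\le e^{u+2\varrho}+c_\varepsilon^{-1}\sup_{z\ge u+2\varrho}e^{z-(z^2-u^2)/(2\varrho)}\le e^{2\varrho}(e+\varepsilon w)+c_\varepsilon^{-1}.$$
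Otherwise use $\hat\eta_kV_y\le\sum_iV_y(\xi_k^i)$. By conditional independence, this case contributes at most
$$Nw\,\mathbb P\big(\mathrm{Bin}(N-1,2c_\varepsilon)<c_\varepsilon N\big)\le\varepsilon w$$
for large $N$. This proves (15), and completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

Let $m_n=\min_i|\xi_n^i|$. Since $m_{n+1}\ge|a|m_n-\zeta^*_{n+1}$, for $|a|>1$ we have
$$m_{n+k}\ge|a|^k(m_n-\Xi_n),\qquad\Xi_n=\sum_{i\ge1}|a|^{-i}\zeta_{n+i}^*.\tag{16}$$

**Part 1.** The case $|a|\le1$ belongs to (M4). For $|a|>1$ the mechanism is the divergence observed in [2].

Fix $N$, and choose $u$ with $\mathbb P(\Xi_0<u)\ge1/2$. We have $\mathbb P(m_n\ge u\mid\mathcal F_{n-1})\ge\mathbb P(\zeta\ge u)^N$. By (16), $\mathbb P(m_k\to\infty\mid\mathcal F_{n-1})$ is bounded below by a positive constant, uniformly in $n$. Lévy's zero–one law gives $m_n\to\infty$ almost surely. Since $(Y_n)$ is tight, $\eta_nG_n\to0$ in probability as $n\to\infty$. So (a) fails.

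**Part 2.** Choose an increasing sequence $N_k\ge3$, $k\ge1$, with $n_{N_k}\ge4^k\log N_k$. Put $p_k=2^{-k-2}/\log N_k$. Let $Y_0$ take each of the values $\pm12z_{N_k}$ with probability $p_k$, and be zero otherwise. Then $\mathbb EY_0^2<\infty$, $\mathbb P(Y_0=0)\ge1/2$ and $p_kn_{N_k}\to\infty$.

Take $N=N_k$ and $z=z_N$. Condition on the particles up to time $n$ and the observations before time $n$, and suppose $m_n\le z/2$. All $o(1)$ terms below are uniform in this conditioning.

With probability at least $1/2$ we have $Y_n=0$. In that case, the probability that some selected parent has modulus above $2z$ is at most $N^2e^{-(4-1/4)z^2/2}=o(1)$. By (14), $\zeta^*_{n+1}\le1.1z$ with probability $1-o(1)$, and then all particles at time $n+1$ have modulus at most $11.1z$. At least one has modulus at least $0.9z$, except with probability at most $(1-\mathbb P(\zeta\ge0.9z))^N=o(1)$.

With conditional probability $p_k$, $Y_{n+1}$ equals $12z$ times the sign of that particle. The particle is then within $11.1z$ of $Y_{n+1}$, while $[-z/2,z/2]$ is at distance $11.5z$. So the probability of selecting any parent in $[-z/2,z/2]$ is at most $N^{2-(11.5^2-11.1^2)}=o(1)$. If none is selected and $\zeta_{n+2}^*\le1.1z$, then $m_{n+2}\ge1.4z$.

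Thus $m_{n+2}>z/2$ has conditional probability at least $p_k/3$ for large $k$. Since $p_kn_N\to\infty$, the first even time $n$ with $m_n>z/2$ is at most $n_N$ with probability $1-o(1)$. At that time, (14) gives $\Xi_n<0.4z$ with probability $1-o(1)$. By (16), the particles then stay outside $[-z/2,z/2]$ forever.

Hence $\eta_{n_N}([-1,1])=0$ with probability tending to one along $N_k$. On the other hand, (3) gives $\mathbb E\phi_n([-1,1])\to\mathbb E\pi_0([-1,1])$, which is positive because $Q$ has a positive density. ∎

## References

1. R. Atar, O. Zeitouni. Lyapunov exponents for finite state nonlinear filtering. *SIAM J. Control Optim.* 35 (1997).
2. M. Caffarel, P. Del Moral, L. de Montella. On the mathematical foundations of Diffusion Monte Carlo. arXiv:2402.04642.
3. P. Del Moral, M. Gerber. A perturbation theory for Feynman–Kac models and their particle interpretations. arXiv:2610.21587.
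4. P. Del Moral, A. Guionnet. Central limit theorem for nonlinear filtering and interacting particle systems. *Ann. Appl. Probab.* 9 (1999).
5. P. Del Moral, A. Guionnet. On the stability of interacting processes with applications to filtering and genetic algorithms. *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001).
6. R. Douc, G. Fort, E. Moulines, P. Priouret. Forgetting the initial distribution for hidden Markov models. *Stochastic Process. Appl.* 119 (2009).
7. R. Douc, E. Moulines. Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models. *Ann. Statist.* 40 (2012).
8. R. Douc, E. Moulines, J. Olsson. Long-term stability of sequential Monte Carlo methods under verifiable conditions. *Ann. Appl. Probab.* 24 (2014), 1767–1802.
9. L. Goldstein. Bounds on the constant in the mean central limit theorem. *Ann. Probab.* 38 (2010).
10. K. Heine, D. Crisan. Uniform approximations of discrete-time filters. *Adv. Appl. Probab.* 40 (2008).
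11. T. Hesterberg. Weighted average importance sampling and defensive mixture distributions. *Technometrics* 37 (1995).
12. M. Kleptsyna, A. Veretennikov. On discrete time ergodic filters with wrong initial data. *Probab. Theory Related Fields* 141 (2008).
13. F. Le Gland, N. Oudjane. A robustification approach to stability and to uniform particle approximation of nonlinear filters. *Stochastic Process. Appl.* 106 (2003).
14. M. Ligonnière. Ergodic behavior of products of random positive operators. Preprint (2023).
15. N. Oudjane, S. Rubenthaler. Stability and uniform particle approximation of nonlinear filters in case of non ergodic signals. *Stoch. Anal. Appl.* 23 (2005).
16. R. van Handel. Uniform time average consistency of Monte Carlo particle filters. *Stochastic Process. Appl.* 119 (2009); arXiv:0812.0350.
17. N. Whiteley. Stability properties of some particle filters. *Ann. Appl. Probab.* 23 (2013).
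18. N. Whiteley, A. Lee. Twisted particle filters. *Ann. Statist.* 42 (2014).
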